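\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\nn}{\mathbf{n}}\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}\newcommand{\uu}{\mathbf{u}}\newcommand{\ww}{\mathbf{w}}
\newcommand{\hh}{\mathbf{h}}\newcommand{\yy}{\mathbf{y}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\ee}{\mathbf{e}}\newcommand{\oo}{\mathbf{o}}
\newcommand{\DD}{\mathbf{D}}\newcommand{\NN}{\mathbf{N}}\newcommand{\LL}{\mathbf{L}}
\newcommand{\FF}{\mathbf{F}}
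\newcommand{\bom}{\boldsymbol{\omega}}\newcommand{\bpi}{\boldsymbol{\varpi}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bphi}{\boldsymbol{\phi}}\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\BS}{\mathbb{S}^2}\newcommand{\BT}{\mathbb{T}^3}\newcommand{\BR}{\mathbb{R}^3}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\CX}{\mathcal{X}}\newcommand{\CB}{\mathcal{B}}\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}\newcommand{\CN}{\mathcal{N}}\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}\newcommand{\CY}{\mathcal{Y}}\newcommand{\ML}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Df}{\mathfrak{D}}\newcommand{\Ef}{\mathfrak{E}}
\newcommand{\SV}{\mathsf{V}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[The small Deborah number limit with inertia]
{Rigorous derivation of the inertial Ericksen--Leslie theory with spin from the Doi--Onsager theory with inertia}
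\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the small Deborah number limit for a three dimensional suspension of interacting Brownian rods with rotational inertia. The result holds for weak solutions and for any bounded size of the inertia. When the inertia survives in the limit, we obtain the full inertial Ericksen--Leslie system coupled with one more equation, for the spin about the director, which cannot be dropped in general. All coefficients are computed from the molecular model. The rotational viscosity depends on the ratio of the inertia to the Deborah number, and in the inertial regime it is strictly larger than the value of Kuzuu and Doi. In that regime friction is too weak to close the equations, and the closure comes from a non-resonance property of the motion of a single rod.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

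The molecules of a nematic liquid crystal flow like those of an ordinary liquid, but their long axes point on average in a common direction. Such a flow can be modelled by a director field (\emph{the Ericksen--Leslie theory}), by a tensor order parameter (\emph{the Landau--de Gennes theory}), or by the statistics of the molecules (\emph{the Doi--Onsager theory}). Much is known about the relations among these theories when rotational inertia is neglected. With inertia, Li and Wang \cite{LW} derived the Ericksen--Leslie system from the tensor model of Qian and Sheng \cite{QS}. That model also postulates its inertial term, so it remains to find out which inertial theory the molecules actually produce. We answer this question for the Doi--Onsager model.

We work on the torus $\BT$. The inner product and norm of $L^2(\BT)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $L^r_tX$ means $L^r(0,T;X)$. Our conventions are $(\nabla\vv)_{ij}=\partial_jv_i$ and $(\nabla\cdot\sigma)_i=\partial_j\sigma_{ij}$. For a velocity field $\vv$ we put
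\[
\DD=\tfrac12(\nabla\vv+\nabla\vv^T),\qquad \bpi=\tfrac12\nabla\times\vv,\qquad \dot g=(\partial_t+\vv\cdot\nabla)g .
\]

\subsection{Ericksen--Leslie theory}
Let $\nn\in\BS$ be the director and $E_F=\int e_F(\nn,\nabla\nn)$ its Oseen--Frank energy. Put $\hh=-\delta E_F/\delta\nn$ and $\NN=\dot\nn-\bpi\times\nn$. We shall meet the following system, which contains a scalar unknown $\varsigma$, the angular velocity of the material about $\nn$:
\begin{align}
&\dot\vv=-\nabla\pi+\nabla\cdot(\sigma^L+\sigma^E+\sigma^S),\qquad\nabla\cdot\vv=0,\label{EL1}\\
&\nn\times\big(I\ddot\nn-\hh+\gamma_1\NN+\gamma_2\DD\nn\big)+I'\varsigma\,\dot\nn=0,\label{EL2}\\
&I'\dot\varsigma+\gamma_3(\varsigma-\bpi\cdot\nn)=0.\label{EL3}
\end{align}
The Leslie, Ericksen and spin stresses are
\begin{align*}
\sigma^L&=\alpha_1(\nn\cdot\DD\nn)\nn\otimes\nn+\alpha_2\NN\otimes\nn+\alpha_3\nn\otimes\NN+\alpha_4\DD
+\alpha_5\DD\nn\otimes\nn+\alpha_6\nn\otimes\DD\nn,\\
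\sigma^E_{ij}&=-\partial_i\nn\cdot\frac{\partial e_F}{\partial(\partial_j\nn)},\qquad
\sigma^S\bb=-\frac{\gamma_3}{2}(\varsigma-\bpi\cdot\nn)\,\nn\times\bb\quad(\bb\in\BR),
\end{align*}
and $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$, $\gamma_3>0$. The total angular velocity is $\bom=\nn\times\dot\nn+\varsigma\nn$.

If $I'=0$, then $\varsigma=\bpi\cdot\nn$ and $\sigma^S=0$. We then have the full inertial system of Ericksen \cite{Er} and Leslie \cite{Les}, whose classical solutions were studied in \cite{JL}. If also $I=0$, we have the usual parabolic system \cite{WZZ2}. Spin as an independent field is known in the physical literature. Stark and Lubensky \cite{SL} found by a Poisson bracket formalism that Leslie's inertial equations require the moment of inertia about the director to vanish; see also \cite{GRT}.

\subsection{Doi--Onsager theory with inertia}
Let $\ve$ be the Deborah number, up to a constant factor. A rod with axis $\mm\in\BS$ and moment of inertia $J_\ve>0$ obeys the Langevin equation
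\[
J_\ve\frac{\mathrm D}{\ud t}\frac{\ud\mm}{\ud t}=-\frac1\ve\nabla_\mm U-\gamma\Big(\frac{\ud\mm}{\ud t}-\uu\Big)+\sqrt{\frac{2\gamma}{\ve}}\times\text{white noise}.
\]
Here $U$ is the mean field potential, $\gamma>0$ is the friction, and $\uu$ is the velocity induced by the fluid. Kinetic models of this type are due to Degond and Liu \cite{DL}. We keep their rotational part, and couple it to a nonlocal potential and to the fluid as in \cite{EZ,WZZ1}. Put
\[
\delta=\sqrt{J_\ve\ve},\qquad \kappa_\ve=J_\ve/\ve,\qquad \pp=\delta\,\ud\mm/\ud t,\qquad\bl=\mm\times\pp .
\]
The phase space is $T\BS=\{(\mm,\pp):|\mm|=1,\ \pp\perp\mm\}$. Let $\mu$ be the probability measure on it which is uniform in $\mm$ and standard Gaussian in $\pp$, and write $\langle g\rangle=\int g\,\ud\mu$. The state of the rods is a density $f(t,x,\mm,\pp)\ge0$ with respect to $\mu$, with $\langle f\rangle=1$.

\emph{The interaction.} Let $V$ be a finite dimensional Euclidean space on which $SO(3)$ acts orthogonally. Let $\ba:\BS\to V$ be smooth, even and equivariant; it is then a polynomial. The order parameter and the potential are
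\[
q=\langle f\ba\rangle,\qquad U=-(K_\ve*q)\cdot\ba(\mm),\qquad K_\ve=\ve^{-3/2}K(\cdot/\sqrt\ve).
\]
The kernel $K$ is a Schwartz function on $\BR$ whose values are symmetric operators on $V$, and
\[
K(z)=K(-z)\ge0,\qquad K(0)>0,\qquad K(Rz)=RK(z)R^{-1}\quad(R\in SO(3)).
\]
With $K_0=\int K$, define
\[
\Phi(q)=\tfrac12q\cdot K_0q-\log\langle e^{K_0q\cdot\ba}\rangle,\qquad \Phi_*=\min\Phi,\qquad
M[q]=\frac{e^{K_0q\cdot\ba}}{\langle e^{K_0q\cdot\ba}\rangle}.
\]
We assume throughout that the equilibrium is a prolate nematic:
\begin{itemize}
\item[(H)] The minimizers of $\Phi$ form one orbit $\CN=\{q_*(\nn):\nn\in\BS\}$ with $q_*$ equivariant, and $K_0q_*(\nn)\cdot\ba(\mm)=W((\mm\cdot\nn)^2)$ with $W$ strictly increasing on $[0,1]$.
\end{itemize}
We write $M_\nn=M[q_*(\nn)]$. Then $q_*(\nn)=\langle M_\nn\ba\rangle$, and $q_*$ embeds $\mathbb{RP}^2$ in $V$.

The main example is the Maier--Saupe interaction, where $\ba=\mm\otimes\mm-\frac13\mathrm{Id}$ and $K_0=\alpha\,\mathrm{Id}$. For $\alpha>7.5$ the minimizers of its homogeneous free energy are exactly the densities proportional to $e^{\eta(\mm\cdot\nn)^2}$, with one fixed $\eta>0$; see \cite{LZZ} and \cite[Section 3]{WZZ1}. Thus (H) holds in this case.

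\emph{The equations.} We allow the rods to feel an averaged velocity $\tilde\vv=\rho_\lambda*\vv$, where $\rho_\lambda$ is an even standard mollifier of width $\lambda=\lambda_\ve\ge0$. The choice $\lambda=0$ means $\tilde\vv=\vv$. For a matrix $A$ let $\uu_A=A\mm-(\mm\cdot A\mm)\mm$, and put
\[
\uu=\uu_{\nabla\tilde\vv},\qquad \ww=\delta^{-1}\nabla_\pp\log f .
\]
Let $\CX_U$ be the derivative along the Hamiltonian flow $\mm'=\pp$, $\pp'=-|\pp|^2\mm-\nabla_\mm U$. The Kramers equation for $f$ reads, in weak form,
\begin{equation}\label{K1}
\frac{\ud}{\ud t}\int\langle f\phi\rangle\,\ud x=\int\Big\langle f(\partial_t+\tilde\vv\cdot\nabla)\phi+\frac1\delta f\CX_U\phi-\frac{\gamma}{\sqrt{\kappa_\ve}}f(\ww-\uu)\cdot\nabla_\pp\phi\Big\rangle\ud x .
\end{equation}
The fluid satisfies
\begin{gather}
\dot\vv=-\nabla\pi+\nu\Delta\vv+\rho_\lambda*(\nabla\cdot\sigma+\FF),\qquad\nabla\cdot\vv=0,\label{K2}\\
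\sigma=\big\langle f\big[\gamma(\uu-\ww)\otimes\mm+\zeta(\mm\cdot\tilde\DD\mm)\,\mm\otimes\mm\big]\big\rangle,\qquad
\FF=-\ve^{-1}\langle f\nabla_xU\rangle,\nonumber
\end{gather}
where $\nu>0$, $\zeta\ge0$, and $\tilde\DD=\rho_\lambda*\DD$. The first term of $\sigma$ is the reaction to the friction, since $\ww$ and $\pp/\delta$ have the same integral in $\pp$ against $f$. For $\lambda=0$, letting $J_\ve\to0$ at fixed $\ve$ formally gives the Doi--Onsager system of \cite{WZZ1}. The energy is
\[
E_\ve=\int\Big(\frac12|\vv|^2+\frac1\ve\Big[\langle f\log f\rangle-\frac12q\cdot K_\ve*q-\Phi_*\Big]\Big)\ud x .
\]

\begin{definition}
A \emph{weak solution} is a pair $(f,\vv)$ with $f\ge0$, $\langle f\rangle=1$ and $\vv\in L^\infty_tL^2\cap L^2_tH^1$ which has the following properties. Equation \eqref{K1} holds, with its initial datum, for every smooth $\phi$ which is the sum of a function compactly supported in $\pp$ and a function affine in $\pp$. Equation \eqref{K2} holds, with its initial datum, against smooth divergence free fields. Finally, for a.e.\ $t$,
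\begin{equation}\label{Ken}
E_\ve(t)+\int_0^t\!\!\int\Big(2\nu|\DD|^2+\gamma\langle f|\ww-\uu|^2\rangle+\zeta\langle f(\mm\cdot\tilde\DD\mm)^2\rangle\Big)\le E_\ve(0),
\end{equation}
where $\sqrt f\,\ww$ means $2\delta^{-1}\nabla_\pp\sqrt f$.
\end{definition}

Global weak solutions exist for every $\lambda>0$, however small (Proposition \ref{prop:exK}). The theorems below apply to every weak solution, including those with $\lambda=0$.

\subsection{Motivations and main results}
Without inertia, Kuzuu and Doi \cite{KD} formally derived the Leslie coefficients from the kinetic theory, and E and Zhang \cite{EZ} recovered the Ericksen stress. Wang, Zhang and Zhang \cite{WZZ1} justified this limit by a Hilbert expansion. Liu and Wang \cite{LiuW} treated weak solutions in the absence of flow, and Degond, Frouvelle and Liu \cite{DFL} gave a formal derivation by a moment method. The corresponding limit for the Beris--Edwards model is in \cite{WZZ3}.

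With inertia, the rigorous derivations \cite{LW,LWZ} start from the Qian--Sheng model. Kinetic derivations for gases of rods \cite{FRZ,FMSZ} are formal. To our knowledge, no inertial director theory has been rigorously derived from a kinetic equation. Our goal is to do so, for all sizes of the inertia at once. We assume that, as $\ve\to0$,
\begin{equation}\label{regime}
J_\ve\to J\in[0,\infty),\qquad \kappa_\ve\to\kappa\in[0,\infty],\qquad\lambda_\ve\to0 .
\end{equation}
Note that $J>0$ forces $\kappa=\infty$.

Let $S_j=\langle M_\nn P_j(\mm\cdot\nn)\rangle$, where $P_j$ are the Legendre polynomials, and put
\[
I_\infty=\frac{2+S_2}{3},\qquad I_\parallel=\frac{2(1-S_2)}{3}.
\]
For finite $\kappa$, a number $I_\kappa$ is defined by a cell problem in Proposition \ref{prop:cell}. The function $\kappa\mapsto I_\kappa$ is continuous on $[0,\infty]$, and
\begin{equation}\label{Iorder}
0<I_0\le I_\kappa<I_\infty\qquad(0\le\kappa<\infty).
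\end{equation}
We take the coefficients in \eqref{EL1}--\eqref{EL3} to be
\begin{equation}\label{coef}
\left\{
\begin{aligned}
&I=JI_\infty,\quad I'=JI_\parallel,\quad\gamma_1=\gamma I_\kappa,\quad\gamma_2=-\gamma S_2,\quad\gamma_3=\gamma I_\parallel,\\
&\alpha_1=(\zeta-\gamma)S_4,\quad\alpha_2=\tfrac12(\gamma_2-\gamma_1),\quad\alpha_3=\tfrac12(\gamma_2+\gamma_1),\\
&\alpha_4=2\nu+\tfrac\gamma3(1-S_2)+2(\zeta-\gamma)\big(\tfrac1{15}-\tfrac{2}{21}S_2+\tfrac1{35}S_4\big),\\
&\alpha_6=\tfrac27(\zeta-\gamma)(S_2-S_4),\quad\alpha_5=\alpha_6+\gamma S_2 .
\end{aligned}\right.
\end{equation}
The elastic energy density is
\begin{equation}\label{Frank}
e_F=\frac14\int_{\BR}K(z)(z\cdot\nabla q)\cdot(z\cdot\nabla q)\,\ud z,\qquad q=q_*(\nn).
\end{equation}
It is frame indifferent, even in $\nn$ and quadratic in $\nabla\nn$, so it has the Oseen--Frank form. We also introduce
\[
\BI_\kappa=I_\kappa(\mathrm{Id}-\nn\otimes\nn)+I_\parallel\nn\otimes\nn,\qquad\BI=\BI_\infty,\qquad
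E=\tfrac12\|\vv\|^2+\tfrac J2(\bom,\BI\bom)+E_F .
\]
The angular velocity of the rods is measured by $\LL^\ve=\delta^{-1}\langle f^\ve\bl\rangle$.

Our first result is global in time and needs no preparation of the data. A \emph{dissipative solution} satisfies the energy inequality, and satisfies the equations up to an error controlled by the loss of elastic energy (Definition \ref{def:diss}).

\begin{theorem}\label{thm:1}
Assume \eqref{regime}, and let $(f^\ve,\vv^\ve)$ be weak solutions on $[0,T]$ with $\sup_\ve E_\ve(0)<\infty$. Then, along a subsequence,
\[
\vv^\ve\to\vv\ \text{ in }L^2_tL^2,\qquad f^\ve\to M_\nn\ \text{ in }L^\infty_tL^1(\ud x\,\ud\mu),\qquad
\LL^\ve\wto\BI\bpi+\BI_\kappa(\bom-\bpi)\ \text{ in }L^2_tL^2,
\]
where $(\vv,\nn,\bom)$ is a dissipative solution of \eqref{EL1}--\eqref{EL3} with \eqref{coef}--\eqref{Frank}.

If $K$ is scalar, the balance of angular momentum \eqref{EL2}--\eqref{EL3} holds exactly in the weak sense on all of $[0,T]$. If moreover the solutions depend on only one space variable, so does \eqref{EL1}.
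\end{theorem}

We call a solution of \eqref{EL1}--\eqref{EL3} \emph{regular} if $\vv,\nabla\nn,J\bom\in L^\infty_tH^4$ and $\bom\in L^\infty_tH^3$. For $J>0$ their local existence is proved in Proposition \ref{prop:exEL}.

\begin{theorem}\label{thm:2}
Assume \eqref{regime}. Let $(\bar\vv,\bar\nn,\bar\bom)$ be a regular solution on $[0,T]$ with energy $\bar E$. Let $(f^\ve,\vv^\ve)$ be weak solutions whose initial data satisfy, weakly in $L^2$,
\begin{equation}\label{prep}
\vv^\ve\wto\bar\vv,\quad q^\ve\wto q_*(\bar\nn),\quad J_\ve\LL^\ve\wto J\,\BI(\bar\nn)\bar\bom\quad\text{at }t=0,
\end{equation}
and $E_\ve(0)\to\bar E(0)$. Then the whole family converges as in Theorem \ref{thm:1} to $(\bar\vv,\bar\nn,\bar\bom)$. Moreover,
\[
\vv^\ve\to\bar\vv\ \text{ in }L^\infty_tL^2\cap L^2_tH^1,\qquad E_\ve\to\bar E\ \text{ in }L^\infty(0,T).
\]
\end{theorem}

The hypotheses on the data hold for $\vv^\ve(0)=\bar\vv(0)$ and the rotating Maxwellian
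\[
f^\ve(0)=M_{\bar\nn(0)}\exp\big(\delta\,\bar\bom(0)\cdot\bl-\tfrac12\delta^2|\bar\bom(0)\times\mm|^2\big).
\]
Let us draw two consequences.

\emph{The spin cannot be dropped.} A solution of Leslie's inertial system with $\bpi\cdot\nn=0$ solves \eqref{EL1}--\eqref{EL3} with $\varsigma=0$. Thus Theorem \ref{thm:2} derives that system, with $I=J(2+S_2)/3$, for planar flows with the director in the plane. In general the two theories differ. By \eqref{EL3}, vorticity along $\nn$ creates spin. For an explicit example take $J>0$, $\vv=0$ and $\nn=\nn(t)$. Then $\BI\bom$ keeps its direction and $\nn$ moves along a circle about it, which is a small circle if $\varsigma(0)\ne0$. In Leslie's theory, and hence in the limit of the Qian--Sheng model, $\nn$ moves along a great circle.

\emph{The limits of small Deborah number and small inertia do not commute.} For $\kappa=0$, $\gamma=1$ and $\zeta=\frac12$, the formulas \eqref{coef} give the coefficients of \cite{KD,WZZ1}, with the solvent viscosity included in $\alpha_4$. When $\kappa=\infty$, and in particular whenever the director has inertia, $\gamma_1$ is strictly larger. The flow alignment parameter is then $-\gamma_2/\gamma_1=3S_2/(2+S_2)$.

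We do not obtain a rate of convergence. After regularity is lost, we do not claim in general that the limit solves \eqref{EL1} in the sense of distributions. Translational diffusion is neglected, as in \cite{WZZ1}.

Let us describe the proof. When $J>0$, the singular operator in \eqref{K1} is $\delta^{-1}\CX_U$, and friction is of lower order. This operator is skew, its kernel is infinite dimensional, and inverting it meets small divisors. We therefore avoid the Hilbert expansion. The dissipation in \eqref{Ken} gives a weak limit $g$ of the fluctuation of $f^\ve$, by a square root decomposition familiar from \cite{BGL,EM}. Even test functions show that the odd part of $g$ is a rigid rotation plus an unknown first integral of the motion of one rod. We prove that almost every rod precesses about $\nn$ without resonance, so that such a first integral carries angular momentum only along $\nn$. This closes the system and leaves exactly one new variable, the spin.

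For finite $\kappa$ we use test functions which depend on $U^\ve$ and cancel the most singular term exactly, in the spirit of the generalized collision invariants of \cite{DFL}. The values $I_0$ and $I_\infty$ are the analogues of the irrotational and rigid moments of inertia of nuclear physics \cite{BM}. Theorem \ref{thm:2} then follows by a relative energy argument of the kind used in \cite{EL,Las}.

\section{The microscopic operators and the limit system}

In Subsections \ref{ss:L}--\ref{ss:B} we fix $\nn$ and write
\[
M=M_\nn,\qquad U=-W((\mm\cdot\nn)^2),\qquad\CX=\CX_U,\qquad (g,h)_\nn=\langle Mg\cdot h\rangle ,
\]
with corresponding norm $\|\cdot\|_\nn$.

\subsection{The Liouville operator}\label{ss:L}
Let $\Pi$ be the Gaussian average in $\pp$. Let $\CT$ be the space of sums of a function in $C_c^\infty(T\BS)$ and a smooth function affine in $\pp$. For $\phi\in\CT$ the gradient $\nabla_\pp\phi$ is bounded, and $|\CX\phi|\le C(1+|\pp|^2)$.

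For any smooth potential $U$, the operator $\CX_U$ is skew in $L^2(e^{-U}\mu)$ and reverses the parity in $\pp$. Moreover,
\begin{gather}
\CX_Ua(\mm)=\pp\cdot\nabla_\mm a,\qquad\CX_U(\bb\cdot\bl)=-(\bb\times\mm)\cdot\nabla_\mm U,\qquad\nabla_\pp(\bb\cdot\bl)=\bb\times\mm,\label{id1}\\
\Pi(\pp\phi)=\Pi(\nabla_\pp\phi),\qquad\Pi\CX_U\phi=e^U\dv_\mm\big(e^{-U}\Pi(\pp\phi)\big).\label{id2}
\end{gather}
The last identity follows from skewness and the first one. For symmetric $D$ we have $\uu_D=\nabla_\mm(\frac12\mm\cdot D\mm)$. The formula $\langle M\mm\otimes\mm\rangle=S_2\nn\otimes\nn+\frac{1-S_2}3\mathrm{Id}$ gives
\begin{equation}\label{id3}
\langle M\mm\times(\bb\times\mm)\rangle=\BI\bb,\qquad\langle M\mm\times\uu_D\rangle=S_2\,\nn\times D\nn .
\end{equation}

The next lemma is the key to the inertial regime. It is false for $U=0$.

\begin{lemma}\label{lem:res}
Let $h\in L^2(\mu)$ satisfy $(h,\CX\phi)_\nn=0$ for all $\phi\in C_c^\infty(T\BS)$. Then $\langle Mh\bl\rangle$ is parallel to $\nn$.
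\end{lemma}

\begin{proof}
The flow $\Psi_t$ of $\CX$ preserves $M\mu$ and $C_c^\infty$. Hence $(h,\phi\circ\Psi_t)_\nn$ is constant in $t$, and $h$ is invariant under the flow. Let $\bl_\perp$ be the part of $\bl$ orthogonal to $\nn$. It is bounded by $|\pp|+C$ along each orbit, where $\pp$ is the initial momentum. By dominated convergence, it suffices to show that the time average of $\bl_\perp$ vanishes on almost every orbit.

Let $\theta$ be the angle between $\mm$ and $\nn$. The quantities $l=\bl\cdot\nn$ and
\[
\mathsf E=\tfrac12\theta'^2+V_l(\theta),\qquad V_l=\frac{l^2}{2\sin^2\theta}-W(\cos^2\theta),
\]
are conserved. Fix $l\ne0$. The function $V_l$ is analytic on $(0,\pi)$, tends to infinity at both ends, and has finitely many critical points.

If $\mathsf E$ is not a critical value, $\theta(t)$ oscillates with some period $\tau$ in a component of $\{V_l\le\mathsf E\}$. During one period the state $(\mm,\pp)$ is rotated about $\nn$ by the angle
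\[
\Theta=\int_0^\tau\frac{|l|}{\sin^2\theta}\,\ud t\ge|l|\tau .
\]
So the time average of $\bl_\perp$ vanishes unless $\Theta\in2\pi\mathbb Z$.

As $\mathsf E$ varies, the components whose endpoints are not critical form finitely many maximal families. Each is parametrized by an interval $(\mathsf E_0,\mathsf E_1)$ on which $\Theta$ is analytic. We claim that $\Theta$ is not identically equal to an element of $2\pi\mathbb Z$ on such an interval.

If $\mathsf E_1<\infty$, an endpoint of the component tends to a critical point of $V_l$ as $\mathsf E\uparrow\mathsf E_1$. By Fatou's lemma $\tau\to\infty$, so $\Theta\to\infty$.

If $\mathsf E_1=\infty$, then for large $\mathsf E$ the variable $z=\cos\theta$ ranges over a symmetric interval $[-z_0,z_0]$. With $c=2(\mathsf E+W(z_0^2))$ we have $l^2=c(1-z_0^2)$ and
\[
z'^2=c(z_0^2-z^2)(1-\beta(z)),\qquad\beta(z)=\frac{2(1-z^2)\,(W(z_0^2)-W(z^2))}{c\,(z_0^2-z^2)} .
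\]
By (H), $0<\beta\le C/c$ for $|z|<z_0$. Therefore
\[
\Theta=2\int_{-z_0}^{z_0}\frac{\sqrt{1-z_0^2}\;\ud z}{(1-z^2)\sqrt{(z_0^2-z^2)(1-\beta(z))}} .
\]
This expression equals $2\pi$ when $\beta$ is replaced by zero. Hence $2\pi<\Theta<4\pi$ for large $\mathsf E$, which proves the claim.

Thus, for each $l\neq0$, only countably many energies are resonant or critical. Fubini's theorem in canonical spherical coordinates shows that the corresponding orbits form a null set.
\end{proof}

\subsection{The cell problem}
Let $\SV=\{k\in L^2(\mu):\nabla_\pp k\in L^2(\mu)\}$. We use the standard Gaussian inequalities
\begin{equation}\label{gauss}
\|k-\Pi k\|_{L^2(\mu)}\le\|\nabla_\pp k\|_{L^2(\mu)},\qquad\big\||\pp|k\big\|_{L^2(\mu)}\le C\|k\|_{\SV}.
\end{equation}
Call $k\in\SV$ \emph{admissible} if $\dv_\mm(M\Pi(\pp k))=0$ in the sense of distributions, that is, if $\Pi\CX k=0$. Every even function is admissible. Let $\SV_0$ be the space of admissible $k$ with $\Pi k=0$. By \eqref{id2},
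\begin{equation}\label{adm}
(\nabla_\pp k,\nabla_\mm a)_\nn=0\qquad\text{for admissible $k$ and smooth $a(\mm)$}.
\end{equation}

\begin{lemma}\label{lem:app}
For every $k\in\SV_0$ there are admissible $\phi_j\in\CT$ such that $\phi_j\to k$ in $\SV$ and $(k,\CX\phi_j)_\nn\to0$.
\end{lemma}

\begin{proof}
Let $\CR=(\CR_1,\CR_2,\CR_3)$ generate the rotations $(\mm,\pp)\mapsto(R\mm,R\pp)$. The geodesic vector field is $\CX_0=\bl\cdot\CR$. Let $P_j$ be the average over these rotations against smooth probability densities on $SO(3)$ which are invariant under inversion and concentrate at the identity.

The operator $P_j$ is symmetric in $L^2(\mu)$ and commutes with $\Pi$ and $\CX_0$. It tends to the identity strongly on $L^2(\mu)$ and on $\SV$. Since $\CR P_j$ is bounded on $\SV$, \eqref{gauss} shows that $\CX_0P_j:\SV\to L^2(\mu)$ is bounded, and it is skew. Next,
\[
M^{1/2}\CX M^{-1/2}=\CX_0+\CY,\qquad\CY=\tfrac12\pp\cdot\nabla_\mm U-\nabla_\mm U\cdot\nabla_\pp,
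\]
where $\CY:\SV\to L^2(\mu)$ is bounded and skew.

Put $\tilde k=M^{1/2}k$ and $k_j=M^{-1/2}P_j\tilde k$. Then $k_j\to k$ in $\SV$, and
\[
(k,\CX k_j)_\nn=\langle\tilde k\,\CY P_j\tilde k\rangle\to\langle\tilde k\,\CY\tilde k\rangle=0 .
\]
Admissibility means $\Pi\CX_0\tilde k=-\Pi\CY\tilde k$. Therefore
\[
M^{1/2}\Pi\CX k_j=\Pi\CY P_j\tilde k-P_j\Pi\CY\tilde k\to0\quad\text{in }L^2(\BS).
\]
The fields $\CR$ and $\nabla_\pp$ span the tangent spaces of $T\BS$, so $k_j\in H^1_{\rm loc}$. A cutoff in $|\pp|$ commutes with $\CX_0$. Cutting off and mollifying, we find $\psi_j\in C_c^\infty$ with $\psi_j-k_j\to0$ in $\SV$ and $\CX(\psi_j-k_j)\to0$ in $L^2(\mu)$.

Finally, let $a_j(\mm)$ be the solution with mean zero of $\dv_\mm(M\nabla_\mm a_j)=M\Pi\CX\psi_j$. It is smooth and tends to zero in $H^2(\BS)$. Hence $\pp\cdot\nabla_\mm a_j\to0$ in $\SV$ and $\CX(\pp\cdot\nabla_\mm a_j)\to0$ in $L^2(\mu)$. The functions $\phi_j=\psi_j-\pp\cdot\nabla_\mm a_j$ have the required properties.
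\end{proof}

\begin{proposition}\label{prop:cell}
Let $0\le\kappa<\infty$ and $\yy\perp\nn$. There is a unique $k_\yy\in\SV_0$ such that
\begin{equation}\label{cell}
\gamma(\nabla_\pp k_\yy+\yy\times\mm,\nabla_\pp\phi)_\nn=\sqrt\kappa\,(k_\yy,\CX\phi)_\nn\qquad\text{for all admissible }\phi\in\CT .
\end{equation}
There is a number $I_\kappa$, independent of $\yy$ and $\nn$, such that
\begin{equation}\label{cell2}
\langle M\mm\times(\nabla_\pp k_\yy+\yy\times\mm)\rangle=I_\kappa\yy,\qquad\|\nabla_\pp k_\yy+\yy\times\mm\|_\nn^2=I_\kappa|\yy|^2 .
\end{equation}
It satisfies \eqref{Iorder} and is continuous in $\kappa\in[0,\infty]$.
\end{proposition}

\begin{proof}
By \eqref{adm}, both sides of \eqref{cell} are unchanged when a function of $\mm$ is added to $\phi$. So we may take $\phi\in\CT\cap\SV_0$. On this space the bilinear form is coercive, because $(\phi,\CX\phi)_\nn=0$. Existence follows from the Lax--Milgram--Lions theorem \cite{Lions}.

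Testing any solution with the functions of Lemma \ref{lem:app} gives
\begin{equation}\label{cellen}
(\nabla_\pp k_\yy+\yy\times\mm,\nabla_\pp k_\yy)_\nn=0 .
\end{equation}
Applied to the difference of two solutions, this gives uniqueness.

By uniqueness, the first left hand side in \eqref{cell2} is linear in $\yy$ and equivariant under the rotations which preserve $\{\pm\nn\}$. The half turn about $\yy$ shows that it is parallel to $\yy$, and the rotations about $\nn$ show that the factor is a constant $I_\kappa$. The second identity follows from \eqref{cellen}. For $|\yy|=1$ we also get
\begin{equation}\label{cell3}
I_\kappa=I_\infty+(k_\yy,\yy\cdot\bl)_\nn=I_\infty-\|\nabla_\pp k_\yy\|_\nn^2 .
\end{equation}
The admissible function $\phi=M^{-1}\yy\cdot\bl$ shows that $k_\yy\neq0$. Hence $I_\kappa<I_\infty$.

For $\kappa=0$, $k_\yy$ minimizes $\|\nabla_\pp k+\yy\times\mm\|_\nn$ over $\SV_0$, by the density statement in Lemma \ref{lem:app}. Hence $I_0\le I_\kappa$. The minimizer is $\pp\cdot(\nabla_\mm a-\yy\times\mm)$, and
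\[
I_0=\langle M|\nabla_\mm a|^2\rangle,\qquad\text{where}\quad\dv_\mm(M\nabla_\mm a)=(\yy\times\mm)\cdot\nabla_\mm M .
\]
This is the cell problem of Kuzuu and Doi. Its right hand side is not zero, so $I_0>0$.

By \eqref{cell3}, $k_\yy$ is bounded in $\SV$ uniformly in $\kappa$. By uniqueness it is weakly continuous in $\kappa\in[0,\infty)$, so $I_\kappa$ is continuous there. As $\kappa\to\infty$, any weak limit is orthogonal to $\CX\phi$ for all even $\phi\in\CT$. Its odd part then satisfies the hypothesis of Lemma \ref{lem:res}, and \eqref{cell3} gives $I_\kappa\to I_\infty$.
\end{proof}

\subsection{The dissipation}\label{ss:B}
Write a traceless matrix as $A\bb=D\bb+\bpi_A\times\bb$ with $D$ symmetric. To a pair $\xi=(A,\bom)$ associate $\yy=\bom-\bpi_A$, and use primes for a second pair. Define the symmetric bilinear form
\begin{align}
\CB_\nn(\xi,\xi')={}&2\nu D:D'+\zeta(\mm\cdot D\mm,\mm\cdot D'\mm)_\nn\label{B}\\
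&+\gamma\big[\yy\cdot\BI_\kappa\yy'-S_2\,\yy\cdot(\nn\times D'\nn)-S_2\,\yy'\cdot(\nn\times D\nn)+(\uu_D,\uu_{D'})_\nn\big].\nonumber
\end{align}
It is even in $\nn$, so it is a smooth function of $q_*(\nn)$. The same is true of $\BI_\kappa$.

Let $X=\yy\times\mm+\nabla_\pp k_{\yy_\perp}$, where $\yy_\perp$ is the part of $\yy$ orthogonal to $\nn$, and $k=0$ if $\kappa=\infty$. By \eqref{id3}, \eqref{adm} and \eqref{cell2}, we have $\|X\|^2_\nn=\yy\cdot\BI_\kappa\yy$, and for $\xi'=\xi$ the bracket in \eqref{B} equals $\|X-\uu_D\|_\nn^2$. Since $\nu>0$,
\begin{equation}\label{Bcoer}
\CB_\nn(\xi,\xi)\ge c\,(|D|^2+|\yy|^2).
\end{equation}

The standard formulas for uniaxial moments are
\begin{align*}
(\mm\cdot D\mm,\mm\cdot D'\mm)_\nn={}&S_4(\nn\cdot D\nn)(\nn\cdot D'\nn)+\tfrac47(S_2-S_4)D\nn\cdot D'\nn\\
&+2\big(\tfrac1{15}-\tfrac2{21}S_2+\tfrac1{35}S_4\big)D:D',\\
(\uu_D,\uu_{D'})_\nn={}&S_2D\nn\cdot D'\nn+\tfrac{1-S_2}3D:D'-(\mm\cdot D\mm,\mm\cdot D'\mm)_\nn .
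\end{align*}
Let $\xi=(\nabla\vv,\bom)$ with $\bom=\nn\times\dot\nn+\varsigma\nn$, so that $\yy_\perp=\nn\times\NN$. With the coefficients \eqref{coef}, these formulas give
\begin{equation}\label{BLeslie}
\CB_\nn\big(\xi,(A',\bpsi)\big)=(\sigma^L+\sigma^S):A'+\bpsi\cdot\big[\nn\times(\gamma_1\NN+\gamma_2\DD\nn)+\gamma_3(\varsigma-\bpi\cdot\nn)\nn\big].
\end{equation}

\subsection{The elastic energy and dissipative solutions}
Denote the infinitesimal action of $\bb\in\BR$ on $V$ by $\bb\star$. It is skew, it commutes with $K_0$, and $\bb\star\ba=(\bb\times\mm)\cdot\nabla_\mm\ba$. Put
\[
\ML_\ve q=\ve^{-1}(K_0q-K_\ve*q),\qquad\ML q=-\frac12\int K(z)(z\cdot\nabla)^2q\,\ud z,\qquad
d_\ve q=\frac{q(x+\sqrt\ve z)-q(x)}{\sqrt\ve}.
\]
Positive kernels of this kind are used in the static theory in \cite{Ta}. Double integrals below are taken over $(x,z)\in\BT\times\BR$. We have
\[
\fa_\ve(q,q'):=(\ML_\ve q,q')=\frac12\iint K\,d_\ve q\cdot d_\ve q' ,
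\]
and we abbreviate $\fa_\ve(q)=\fa_\ve(q,q)$. The symbol of $\ML_\ve$ at frequency $\eta$ is $\ve^{-1}\int(1-\cos\sqrt\ve z\cdot\eta)K\,\ud z$. Hence, for every rapidly decreasing $k\ge0$,
\begin{equation}\label{symb}
\fa_\ve(q)\asymp\sum_\eta\min(|\eta|^2,\ve^{-1})|\hat q(\eta)|^2,\qquad\iint k(z)|d_\ve q|^2\le C_k\,\fa_\ve(q).
\end{equation}
For a divergence free $\bphi$ and any $\bpsi$, define
\[
\ft_\ve(\bphi,\bpsi;q)=\ve^{-1}\big(\bphi\cdot\nabla K_\ve*q,\,q\big)-(\ML_\ve q,\bpsi\star q).
\]
The first term is the work $(\FF,\bphi)$ of the body force. For smooth $q$ we have $\ft_\ve=(\ML_\ve q,\bphi\cdot\nabla q-\bpsi\star q)$. We claim that
\begin{align}
\ft_\ve={}&-\frac14\iint(d_\ve\bphi\cdot\nabla K)\,d_\ve q\cdot d_\ve q\nonumber\\
&-\frac12\iint K\,d_\ve q\cdot\big(\bpsi(x+\sqrt\ve z)\star d_\ve q+d_\ve\bpsi\star q\big).\label{comm}
\end{align}
The second line is the product rule for $d_\ve$. For the first line, symmetrize the work as
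\[
\frac1{2\ve}\iint(d_\ve\bphi\cdot\nabla K)\,q(x)\cdot q(x+\sqrt\ve z)
\]
and polarize. The two diagonal terms vanish because $\nabla\cdot\bphi=0$.

For $q\in H^1$, define $\fa$ and $\ft$ by the same double integrals, with $z\cdot\nabla$ in place of $d_\ve$ and $\bpsi(x)$ in place of $\bpsi(x+\sqrt\ve z)$. They are the limits of $\fa_\ve$ and $\ft_\ve$. Thus $E_F=\frac12\fa(q)$ and $\fa(q)\ge c\|\nabla q\|^2$. Moreover,
\begin{gather}
|\ft(\bphi,\bpsi;q)|\le C\big(\|\nabla\bphi\|_{L^\infty}+\|\bpsi\|_{W^{1,\infty}}\big)\|q\|_{H^1}^2,\label{tb}\\
\ft(\bphi,\bpsi;q)=(\ML q,\bphi\cdot\nabla q-\bpsi\star q)\qquad\text{if }q\in H^2 .\label{tf}
\end{gather}

\begin{lemma}\label{lem:split}
Let $q^\ve\to q$ in $L^2$ with $\fa_\ve(q^\ve)$ bounded, and let $\bphi^\ve\to\bphi$ in $C^1$ be divergence free. Let $\bpsi\in C^1$ and $r^\ve=q^\ve-q$. Then $q\in H^1$ and
\begin{gather*}
\fa_\ve(q^\ve)=\fa(q)+\fa_\ve(r^\ve)+o(1),\\
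|\ft_\ve(\bphi^\ve,\bpsi;q^\ve)-\ft(\bphi,\bpsi;q)|\le C\big(\|\nabla\bphi\|_{L^\infty}+\|\bpsi\|_{L^\infty}\big)\fa_\ve(r^\ve)+o(1).
\end{gather*}
If $K$ is scalar, the term $\|\bpsi\|_{L^\infty}$ can be omitted.
\end{lemma}

\begin{proof}
By \eqref{symb}, $q\in H^1$. In $L^2(k\,\ud z\,\ud x)$ we then have $d_\ve q\to z\cdot\nabla q$ strongly and $d_\ve r^\ve\wto0$ weakly. Insert $d_\ve q^\ve=d_\ve q+d_\ve r^\ve$ in $\fa_\ve$ and in \eqref{comm}. All terms converge, except those quadratic in $d_\ve r^\ve$, which are bounded by \eqref{symb}. For scalar $K$ we have $K\,d_\ve r^\ve\cdot(\bpsi\star d_\ve r^\ve)=0$.
\end{proof}

Let $q=q_*(\nn)$ be regular. The relation $\dot\nn=\bom\times\nn$ is equivalent to
\begin{equation}\label{kin}
\dot q=\bom\star q .
\end{equation}
By \eqref{tf} and the chain rule, $\ft(\bphi,\bpsi;q)=(\nabla\cdot\sigma^E,\bphi)+(\nn\times\hh,\bpsi)$. Also $J\BI\bom=I\nn\times\dot\nn+I'\varsigma\nn$. In view of \eqref{BLeslie}, the system \eqref{EL1}--\eqref{EL3} is therefore equivalent to \eqref{kin} together with
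\begin{equation}\label{ELweak}
(\dot\vv,\bphi)+J\big((\BI\bom)^{\textstyle\cdot},\bpsi\big)+\int\CB_\nn\big((\nabla\vv,\bom),(\nabla\bphi,\bpsi)\big)=\ft(\bphi,\bpsi;q)
\end{equation}
for all $\bpsi$ and all divergence free $\bphi$. This form involves only $q$, so no orientation of $\nn$ is needed.

\begin{definition}\label{def:diss}
Let $\vv\in L^\infty_tL^2\cap L^2_tH^1$ be divergence free, $q=q_*(\nn)\in L^\infty_tH^1$ and $\bom\in L^2_tL^2$. Put $\xi=(\nabla\vv,\bom)$. The triple is a \emph{dissipative solution} with initial energy $E_0$ if \eqref{kin} holds and there is $0\le\Df\in L^\infty(0,T)$ such that, for a.e.\ $t$,
\begin{equation}\label{D1}
E(t)+\Df(t)+\int_0^t\!\!\int\CB_\nn(\xi,\xi)\le E_0 ,
\end{equation}
and, for all smooth $\bphi,\bpsi$ with $\nabla\cdot\bphi=0$,
\begin{multline}\label{D2}
\Big|\big[(\vv,\bphi)+J(\BI\bom,\bpsi)\big]_0^t-\int_0^t\Big((\vv,\dot\bphi)+J(\BI\bom,\dot\bpsi)-\int\CB_\nn\big(\xi,(\nabla\bphi,\bpsi)\big)+\ft(\bphi,\bpsi;q)\Big)\Big|\\
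\le C\int_0^t\big(\|\nabla\bphi\|_{L^\infty}+\|\bpsi\|_{L^\infty}\big)\Df .
\end{multline}
The values at time zero are the prescribed initial data of $\vv$, $q$ and $J\BI\bom$.
\end{definition}

\section{The compactness and the closure}

In this section we prove Theorem \ref{thm:1}. We pass to subsequences without comment. The symbol $\mathbb L^r$ denotes $L^r(\ud t\,\ud x\,\ud\mu)$.

\subsection{Uniform estimates}
Let $\CH(f|M)=\langle f\log(f/M)\rangle$. The energy splits into nonnegative parts:
\begin{equation}\label{Esplit}
E_\ve=\frac12\|\vv^\ve\|^2+\frac12\fa_\ve(q^\ve)+\frac1\ve\int\Big(\CH(f^\ve|M[q^\ve])+\Phi(q^\ve)-\Phi_*\Big).
\end{equation}
We have $\|\nabla\vv^\ve\|^2=2\|\DD^\ve\|^2$ and $\langle f^\ve|\uu^\ve|^2\rangle\le|\nabla\tilde\vv^\ve|^2$. Thus \eqref{Ken} gives
\begin{equation}\label{bounds}
\operatorname*{ess\,sup}_tE_\ve+\int_0^T\!\!\int\big(|\nabla\vv^\ve|^2+\langle f^\ve|\ww^\ve|^2\rangle\big)\le C .
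\end{equation}
By \eqref{id2}, $\LL^\ve=\langle f^\ve\mm\times\ww^\ve\rangle$. Hence $\LL^\ve$ and $\sigma^\ve$ are bounded in $L^2_tL^2$.

Apply the entropy inequality $\CH(f|M)\ge\langle f\phi\rangle-\log\langle Me^\phi\rangle$ with $\phi=\delta\,\bb\cdot\bl$. We obtain
\begin{equation}\label{entr}
\frac1\ve\CH(f^\ve|M[q^\ve])\ge J_\ve\,\bb\cdot\LL^\ve-\frac1\ve\log\big\langle M[q^\ve]e^{\delta^2|\bb\times\mm|^2/2}\big\rangle .
\end{equation}
The last term is at most $\frac12J_\ve|\bb|^2$, so $\sqrt{J_\ve}\,\LL^\ve$ is bounded in $L^\infty_tL^2$. When $q^\ve\to q_*(\nn)$, this term tends to $\frac J2\bb\cdot\BI\bb$.

We next record the moment equations. Test functions $\chi(t,x)\ba(\mm)$ in \eqref{K1} give
\begin{equation}\label{qeq}
\partial_tq^\ve+\nabla\cdot(\tilde\vv^\ve q^\ve)=P^\ve:=\langle f^\ve\ww^\ve\cdot\nabla_\mm\ba\rangle ,
\end{equation}
and $P^\ve$ is bounded in $L^2_tL^2$. Now take $\phi=J_\ve\delta^{-1}\bpsi\cdot\bl$ in \eqref{K1}. By \eqref{id1} and $K_0q\cdot(\bpsi\star q)=0$, the singular term becomes
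\[
\ve^{-1}(K_\ve*q^\ve,\bpsi\star q^\ve)=-(\ML_\ve q^\ve,\bpsi\star q^\ve).
\]
Adding \eqref{K2} tested with $\bphi$, and writing $\tilde\bphi=\rho_\lambda*\bphi$, we get
\begin{align}
\frac{\ud}{\ud t}\big[(\vv^\ve,\bphi)+J_\ve(\LL^\ve,\bpsi)\big]
={}&(\vv^\ve,\partial_t\bphi+\vv^\ve\cdot\nabla\bphi)+J_\ve(\LL^\ve,\partial_t\bpsi+\tilde\vv^\ve\cdot\nabla\bpsi)\nonumber\\
&+\ft_\ve(\tilde\bphi,\bpsi;q^\ve)-2\nu(\DD^\ve,\nabla\bphi)\nonumber\\
&-\zeta\int\big\langle f^\ve(\mm\cdot\tilde\DD^\ve\mm)(\mm\cdot\nabla\tilde\bphi\,\mm)\big\rangle\nonumber\\
&-\gamma\int\big\langle f^\ve(\ww^\ve-\uu^\ve)\cdot(\bpsi\times\mm-\uu_{\nabla\tilde\bphi})\big\rangle .\label{mom}
\end{align}

\begin{lemma}\label{lem:cpt}
{\rm(i)} $\vv^\ve\to\vv$ strongly in $L^2_tL^2$ and weakly in $L^2_tH^1$. Both $\vv^\ve(t)$ and $J_\ve\LL^\ve(t)$ converge weakly in $L^2$, uniformly in $t\in[0,T]$.

{\rm(ii)} $q^\ve\to q=q_*(\nn)$ in $C([0,T];L^2)$ with $q\in L^\infty_tH^1$, and $f^\ve\to M:=M_\nn$ in $L^\infty_tL^1(\ud x\,\ud\mu)$. Moreover, $U^\ve\to U=-W((\mm\cdot\nn)^2)$ in $C^2(\BS)$, boundedly and for a.e.\ $(t,x)$.

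{\rm(iii)} Let $s^\ve=\Pi\sqrt{f^\ve}$, and write $f^\ve=(s^\ve)^2+\delta g^\ve$. There is $g\in L^2(\ud t\,\ud x;\SV)$ with $\Pi g=0$ such that
\begin{gather*}
(1+|\pp|^2)g^\ve\wto(1+|\pp|^2)Mg\quad\text{in }\mathbb L^1,\\
\sqrt{f^\ve}\,\big(\ww^\ve,\uu^\ve,\mm\cdot\tilde\DD^\ve\mm\big)\wto\sqrt M\,\big(\nabla_\pp g,\uu,\mm\cdot\DD\mm\big)\quad\text{in }\mathbb L^2,
\end{gather*}
where $\uu=\uu_{\nabla\vv}$. The last convergence also holds in $\mathbb L^1$ with $f^\ve,M$ in place of their square roots. Finally, $\langle(1+|\pp|)|g^\ve|\rangle$ is bounded in $L^2_tL^2$.
\end{lemma}

\begin{proof}
By \eqref{mom}, \eqref{comm} and \eqref{symb}, the time derivatives of $\vv^\ve$ and $J_\ve\LL^\ve$ are bounded in $L^2_tH^{-3}$. The Aubin--Lions and Arzel\`a--Ascoli theorems give (i).

By \eqref{qeq}, each Fourier coefficient of $q^\ve$ is equicontinuous in time. By \eqref{symb}, the frequencies above $R$ contribute at most $C(R^{-2}+\ve)$ to $\|q^\ve\|^2$. Hence $q^\ve\to q$ in $C([0,T];L^2)$ and $q\in L^\infty_tH^1$. By \eqref{Esplit}, $q$ takes values in $\CN$. Pinsker's inequality gives the convergence of $f^\ve$. Since $K_\ve*q^\ve$ is bounded and tends to $K_0q$ in $L^2_tL^2$, (ii) follows.

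Write $\sqrt{f^\ve}=s^\ve+\delta\eta^\ve$. Then $\Pi\eta^\ve=0$ and $2\nabla_\pp\eta^\ve=\sqrt{f^\ve}\ww^\ve$. By \eqref{gauss} and \eqref{bounds}, both $\nabla_\pp\eta^\ve$ and $(1+|\pp|)\eta^\ve$ are bounded in $\mathbb L^2$. Denote the weak limit of $\eta^\ve$ by $\frac12\sqrt Mg$.

By (ii), $\sqrt{f^\ve}$ and $s^\ve$ tend to $\sqrt M$ in $\mathbb L^2$. The same holds with the weight $1+|\pp|$, because $s^\ve$ does not depend on $\pp$ and $\delta\to0$. Since $g^\ve=\eta^\ve(\sqrt{f^\ve}+s^\ve)$, each limit in (iii) is a product of a weakly and a strongly convergent sequence. The last assertion follows from $\langle(\sqrt{f^\ve}+s^\ve)^2\rangle\le4$.
\end{proof}

\subsection{The closure}
By \eqref{qeq}, $\dot q\in L^2_tL^2$, and so $\partial_tq\in L^2_tL^{3/2}$. Thus $q$ is a Sobolev map of $(t,x)$ into $\CN$, and $\dot q$ is tangent to $\CN$ almost everywhere. There is a unique $\bom_\perp\in L^2_tL^2$, orthogonal to $\nn$, with $\dot q=\bom_\perp\star q$. The chain rule and \eqref{id1} give
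\[
\dot M=-(\bom_\perp\times\mm)\cdot\nabla_\mm M=-M\CX(\bom_\perp\cdot\bl).
\]
Therefore
\begin{equation}\label{chain}
(\partial_t+\vv\cdot\nabla)\langle M\phi\rangle=(\bom_\perp\cdot\bl,\CX\phi)_\nn\qquad(\phi\in\CT).
\end{equation}

\begin{lemma}\label{lem:rel}
Put $g_1=g-\bom_\perp\cdot\bl$. For a.e.\ $(t,x)$, the function $g_1$ is admissible, and:

{\rm(i)} if $\kappa=\infty$, then $(g_1,\CX\phi)_\nn=0$ for all even $\phi\in\CT$;

{\rm(ii)} if $\kappa<\infty$, then $\sqrt\kappa\,(g_1,\CX\phi)_\nn=\gamma(\nabla_\pp g-\uu,\nabla_\pp\phi)_\nn$ for all admissible $\phi\in\CT$.
\end{lemma}

\begin{proof}
By separability it suffices to treat one test function at a time. Let $\chi\in C_c^\infty((0,T)\times\BT)$. We use repeatedly that weak convergence in $\mathbb L^1$ is preserved under multiplication by a bounded, almost everywhere convergent sequence.

\emph{Step 1. Even test functions.} Let $\phi\in\CT$ be even. Then $\phi$ is bounded and $\CX_{U^\ve}\phi$ is odd, so
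\[
\delta^{-1}\langle f^\ve\CX_{U^\ve}\phi\rangle=\langle g^\ve\CX_{U^\ve}\phi\rangle\wto(g,\CX\phi)_\nn .
\]
Test \eqref{K1} with $\chi\phi$. The transport terms converge by Lemma \ref{lem:cpt}, and their limit is given by \eqref{chain}.

If $\phi=a(\mm)$, there is no friction term. We get $(g_1,\pp\cdot\nabla_\mm a)_\nn=0$, which says that $g_1$ is admissible. If $\kappa=\infty$, the friction term tends to zero and we get (i). If $\kappa<\infty$, we multiply by $\sqrt{\kappa_\ve}$ and get (ii) for even $\phi$.

\emph{Step 2. Odd test functions.} Let $\kappa<\infty$. By \eqref{id2}, the odd admissible elements of $\CT$ are the functions $\phi=e^U\psi$, where $\psi\in\CT$ is odd and $\dv_\mm\Pi(\pp\psi)=0$. This condition on $\psi$ does not depend on $(t,x)$.

We test \eqref{K1} with $\chi\phi^\ve$, where $\phi^\ve=e^{U^\ve}\psi$. This is allowed after mollification in time, since by \eqref{qeq} both $U^\ve$ and $\partial_tU^\ve$ belong to $L^2_tC^j$ for every $j$. By \eqref{id2}, $\Pi\CX_{U^\ve}\phi^\ve=0$ exactly. Hence again
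\[
\delta^{-1}\langle f^\ve\CX_{U^\ve}\phi^\ve\rangle=\langle g^\ve\CX_{U^\ve}\phi^\ve\rangle\wto(g,\CX\phi)_\nn .
\]
It remains to control the transport terms. By \eqref{qeq},
\[
(\partial_t+\tilde\vv^\ve\cdot\nabla)(K_\ve*q^\ve)=K_\ve*P^\ve+\int\big(\tilde\vv^\ve(x)-\tilde\vv^\ve(x')\big)\cdot\nabla K_\ve(x-x')\,q^\ve(x')\,\ud x' .
\]
The $L^2$ norm of the right hand side is at most $C(\|P^\ve\|+\|\nabla\vv^\ve\|)$, because $q^\ve$ is bounded. Therefore
\[
(\partial_t+\tilde\vv^\ve\cdot\nabla)(\chi\phi^\ve)=b^\ve\psi,
\]
where $b^\ve$ does not depend on $\pp$ and is bounded in $L^2(\ud t\,\ud x;C(\BS))$. As $\psi$ is odd, $\langle f^\ve b^\ve\psi\rangle=\delta\langle g^\ve b^\ve\psi\rangle$. This is $O(\delta)$ in $L^1_tL^1$ by Lemma \ref{lem:cpt}(iii).

Multiplying by $\sqrt{\kappa_\ve}$ and passing to the limit gives (ii), because $(\bom_\perp\cdot\bl,\CX\phi)_\nn=0$ for odd $\phi$. The even and odd parts of an admissible function are admissible, so the proof is complete.
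\end{proof}

\begin{proposition}\label{prop:clos}
There is $\bom\in L^2_tL^2$ satisfying \eqref{kin} such that, with $\yy=\bom-\bpi$ and $Z=\nabla_\pp g-\bpi\times\mm$, almost everywhere
\begin{equation}\label{clos}
\langle M\mm\times Z\rangle=\BI_\kappa\yy,\qquad(Z,\uu_{D'})_\nn=S_2\,\yy\cdot(\nn\times D'\nn),\qquad\|Z\|_\nn^2\ge\yy\cdot\BI_\kappa\yy
\end{equation}
for every symmetric matrix $D'$.
\end{proposition}

\begin{proof}
We shall take $\bom=\bom_\perp+\varsigma\nn$ for a suitable $\varsigma$. Since $\nn\star q=0$, \eqref{kin} holds for any $\varsigma$. So does the second relation in \eqref{clos}, by the admissibility of $g_1$, \eqref{adm} and \eqref{id3}.

Let $\kappa=\infty$. By Lemma \ref{lem:rel}(i) and parity, the odd part of $g_1$ satisfies the hypothesis of Lemma \ref{lem:res}. Therefore
\[
\langle M\mm\times\nabla_\pp g\rangle=\langle Mg\bl\rangle=\BI\bom_\perp+I_\parallel\varsigma\,\nn
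\]
for some scalar $\varsigma$, and $\varsigma\nn\in L^2_tL^2$. This is the first relation. It says that $Z-\yy\times\mm$ is orthogonal to all fields $\bb\times\mm$, which gives the third relation.

Let $\kappa<\infty$. Take $\varsigma=\bpi\cdot\nn$, so that $\yy\perp\nn$, and put $k=g-\bom\cdot\bl$. Since $\CX(\nn\cdot\bl)=0$, we have $k\in\SV_0$ and $(k,\CX\phi)_\nn=(g_1,\CX\phi)_\nn$. Also
\[
\nabla_\pp g-\uu=\nabla_\pp k+\yy\times\mm-\uu_\DD ,
\]
and $\uu_\DD$ is orthogonal to $\nabla_\pp\phi$ for admissible $\phi$, by \eqref{adm}. Thus Lemma \ref{lem:rel}(ii) is exactly \eqref{cell}, and $k=k_\yy$. The first and third relations follow from \eqref{cell2}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:1}}
By Lemma \ref{lem:cpt} and \eqref{clos},
\[
\LL^\ve\wto\langle M\mm\times\nabla_\pp g\rangle=\BI\bpi+\BI_\kappa(\bom-\bpi).
\]
If $J>0$ then $\kappa=\infty$, so in all cases $J_\ve\LL^\ve\wto J\BI\bom$. The initial data of the limit are the limits of $\vv^\ve(0)$, $q^\ve(0)$ and $J_\ve\LL^\ve(0)$. Let $E_0=\lim E_\ve(0)$, and let $\Df$ be the weak$*$ limit of $\frac12\fa_\ve(q^\ve-q)$ in $L^\infty(0,T)$.

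We pass to the limit in \eqref{mom}. Let $\xi'=(\nabla\bphi,\bpsi)$, with associated $D'$ and $\yy'$. The integrand of the friction term converges weakly to
\[
(Z-\uu_\DD,\ \yy'\times\mm-\uu_{D'})_\nn .
\]
By \eqref{clos} and \eqref{id3}, this is the bracket in \eqref{B}. So the three dissipative terms converge to $-\int\CB_\nn(\xi,\xi')$. The transport terms converge because $\vv^\ve$ and $\tilde\vv^\ve$ converge strongly. Lemma \ref{lem:split} and dominated convergence in time control the elastic term. This proves \eqref{D2}.

Next we average \eqref{Ken} against a nonnegative function of time. By Lemma \ref{lem:cpt}(iii), the lower limit of the dissipation is at least the integral of
\[
2\nu|\DD|^2+\zeta\|\mm\cdot\DD\mm\|_\nn^2+\gamma\|Z-\uu_\DD\|_\nn^2\ \ge\ \CB_\nn(\xi,\xi),
\]
where we used \eqref{clos}. Apply \eqref{entr} with a bounded field $\bb(t,x)$, and take the supremum over $\bb$ after passing to the limit. This shows that the lower limit of the entropy in \eqref{Esplit} is at least $\frac J2(\bom,\BI\bom)$. The elastic energy converges to $E_F+\Df$ by Lemma \ref{lem:split}. This proves \eqref{D1}.

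If $K$ is scalar, Lemma \ref{lem:split} removes $\|\bpsi\|_{L^\infty}$ from \eqref{D2}. Taking $\bphi=0$ gives the exact balance of angular momentum.

Suppose finally that $q$ depends only on $x_1$. The body force is then a function of $x_1$ directed along the $x_1$ axis. It has mean zero, by \eqref{comm} with constant $\bphi$, so it is a gradient. Hence $\ft_\ve(\bphi,0;q)=0$ for every such $q$, and $\ft(\bphi,0;q)=0$ as well. No error then occurs in \eqref{D2}. \qed

\section{The estimate for the relative energy}

\subsection{The stability of regular solutions}
Let $(\vv,q,\bom)$ be a dissipative solution and $(\bar\vv,\bar q,\bar\bom)$ a regular one. Put
\[
\ee=\vv-\bar\vv,\qquad\oo=\bom-\bar\bom,\qquad r=q-\bar q,
\]
and define
\[
\Ef=\frac12\|\ee\|^2+\frac J2(\oo,\BI\oo)+\frac12\fa(r)+\frac12\|r\|^2+\Df ,
\]
where $\BI=\BI(\nn)$. At $t=0$ we use the initial data and replace $\Df$ by $E_0-E(0)$.

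\begin{proposition}\label{prop:rel}
There is $C$, depending on the regular solution, such that for a.e.\ $t$
\[
\Ef(t)+\frac1C\int_0^t\big(\|\nabla\ee\|^2+\|\oo\|^2\big)\le\Ef(0)+C\int_0^t\Ef .
\]
\end{proposition}

\begin{proof}
Let $\CG=\vv\cdot\nabla-\bom\star$, and define $\bar\CG$ likewise. These operators are skew, and \eqref{kin} reads $\partial_tq=-\CG q$. A dot denotes the material derivative along $\vv$. Differential inequalities below are understood after integration over $(0,t)$. We expand
\begin{align*}
\Ef={}&(E+\Df)-\big[(\vv,\bar\vv)+J(\BI\bom,\bar\bom)\big]+\tfrac12\big[\|\bar\vv\|^2+J(\bar\bom,\BI\bar\bom)\big]\\
&+\big[\tfrac12(\bar q,\ML\bar q)-(q,\ML\bar q)\big]+\tfrac12\|r\|^2 .
\end{align*}
For the first term we use \eqref{D1}. For the second we use \eqref{D2} with $(\bphi,\bpsi)=(\bar\vv,\bar\bom)$. This is allowed after mollification, since $\bar\vv$ and $J\bar\bom$ are Lipschitz in $(t,x)$ and $\bar\bom$ is Lipschitz in $x$. For the remaining terms we use \eqref{kin}, which gives in particular
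\[
\dot\BI\bb=\bom\times\BI\bb-\BI(\bom\times\bb),\qquad\tfrac12\bar\bom\cdot\dot\BI\bar\bom=-\oo\cdot(\bar\bom\times\BI\bar\bom).
\]
We find
\begin{align*}
\frac{\ud\Ef}{\ud t}\le{}&C\Df-\int\CB_\nn(\xi,\xi-\bar\xi)-(\ee,\dot{\bar\vv})-J\big(\oo,\BI\dot{\bar\bom}+\bar\bom\times\BI\bar\bom\big)\\
&-\ft(\bar\vv,\bar\bom;q)+(\CG q,\ML\bar q)+\fa(r,\bar\CG\bar q)-\big(r,(\CG-\bar\CG)\bar q\big).
\end{align*}

In the two inertial terms replace $\vv$ by $\bar\vv$ in the material derivatives, and $\BI(\nn)$ by $\BI(\bar\nn)$. The error is at most $C\|\ee\|^2+C\|\oo\|(\|\ee\|+\|r\|)$. The resulting expression is minus the sum of the first two terms of \eqref{ELweak} for the regular solution, tested with $(\ee,\oo)$. By \eqref{tf}, it equals
\[
\int\CB_{\bar\nn}(\bar\xi,\xi-\bar\xi)-\big(\ML\bar q,(\CG-\bar\CG)\bar q\big).
\]
Next, \eqref{tf} and density in $H^1$ give
\[
\ft(\bar\vv,\bar\bom;q)=(\ML\bar q,\bar\CG q)+\fa(r,\bar\CG\bar q)+\ft(\bar\vv,\bar\bom;r).
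\]
All terms linear in the differences now cancel, and we are left with
\begin{align*}
\frac{\ud\Ef}{\ud t}+\int\CB_\nn(\xi-\bar\xi,\xi-\bar\xi)\le{}&C\Df+C\|\ee\|^2+C\|\oo\|(\|\ee\|+\|r\|)\\
&+\int(\CB_{\bar\nn}-\CB_\nn)(\bar\xi,\xi-\bar\xi)-\ft(\bar\vv,\bar\bom;r)\\
&+\big(\ML\bar q,(\CG-\bar\CG)r\big)-\big(r,(\CG-\bar\CG)\bar q\big).
\end{align*}
We have $|\CB_\nn-\CB_{\bar\nn}|\le C|r|$ and $\CG-\bar\CG=\ee\cdot\nabla-\oo\star$. With \eqref{tb}, the right hand side is therefore at most
\[
C\Ef+C\Ef^{1/2}(\|\nabla\ee\|+\|\oo\|).
\]
By \eqref{Bcoer} and Korn's identity, the integral on the left is at least $c(\|\nabla\ee\|^2+\|\oo\|^2)$. Young's inequality completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm:2}}
By Theorem \ref{thm:1}, every subsequence has a further subsequence converging to a dissipative solution. By \eqref{prep} and the convergence of the initial energies, $\Ef(0)=0$. Proposition \ref{prop:rel} and Gronwall's lemma show that this solution is $(\bar\vv,\bar q,\bar\bom)$ and that $\Df=0$. Hence the whole family converges.

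Let $t_\ve\to t$ be times outside the null sets on which \eqref{Ken} fails or the time continuous representatives differ from the given functions. By Lemma \ref{lem:cpt},
\[
\vv^\ve(t_\ve)\wto\bar\vv(t),\qquad q^\ve(t_\ve)\to\bar q(t),\qquad J_\ve\LL^\ve(t_\ve)\wto J\BI(\bar\nn)\bar\bom(t).
\]
Split the left hand side of \eqref{Ken} at time $t_\ve$ into five parts: the three terms of \eqref{Esplit}, the viscous dissipation $\int_0^{t_\ve}2\nu\|\DD^\ve\|^2$, and the remaining dissipation. As in the proof of \eqref{D1}, the lower limit of each part is at least the corresponding quantity for the regular solution.

These five quantities add up to $\bar E(0)$, as one sees by testing \eqref{ELweak} with $(\bar\vv,\bar\bom)$. The five parts add up to at most $E_\ve(0)$, which tends to $\bar E(0)$. Hence each part converges.

In particular, $\vv^\ve(t_\ve)\to\bar\vv(t)$ strongly and $E_\ve(t_\ve)\to\bar E(t)$. Since $t_\ve$ is arbitrary, both convergences are uniform in time. Letting $t_\ve\to T$ fast enough gives the strong convergence of $\nabla\vv^\ve$ in $L^2_tL^2$. \qed

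\section{Appendix}

\subsection{Global weak solutions of the kinetic system}

\begin{proposition}\label{prop:exK}
Fix $\ve,J_\ve,\lambda>0$. Let $\vv_0\in L^2$ be divergence free, and let $0\le f_0\in L^2(\ud x\,\ud\mu)$ with $\langle f_0\rangle=1$. Then there is a weak solution on $[0,T]$ for every $T$.
\end{proposition}

\begin{proof}
Constants may depend on $\ve$, $J_\ve$, $\lambda$ and $T$. Let $X_N$ be the space of divergence free trigonometric polynomials of degree at most $N$. We project \eqref{K2} and its datum onto $X_N$, and add the term $N^{-1}(\Delta_x+\CR\cdot\CR)f$ to the kinetic equation.

\emph{Step 1. The approximate problem.} Given $\vv\in C([0,\tau];X_N)$ and a measurable $q$ with $|q|\le\max|\ba|$, the equation for $f$ is
\[
\langle\partial_tf,\phi\rangle=\int\Big\langle f\tilde\vv\cdot\nabla\phi+\frac f\delta\,\bl\cdot\CR\phi+f\bb\cdot\nabla_\pp\phi-\frac\gamma{J_\ve}\nabla_\pp f\cdot\nabla_\pp\phi-\frac{\nabla f\cdot\nabla\phi+\CR f\cdot\CR\phi}{N}\Big\rangle .
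\]
Here the left hand side is the duality pairing, and $\bb=-\delta^{-1}\nabla_\mm U+\gamma\kappa_\ve^{-1/2}\uu$ satisfies $|\bb|\le C(1+\|\vv\|)$.

By \eqref{gauss}, the form is continuous on the space of $f$ with $f,\nabla f,\CR f,\nabla_\pp f\in L^2(\ud x\,\ud\mu)$. Its first two terms are skew, so it satisfies G\aa rding's inequality. Lions' theorem \cite{Lions} gives a unique solution. Testing with $f$ gives, uniformly in $N$,
\begin{equation}\label{L2f}
\frac{\ud}{\ud t}\int\langle f^2\rangle+c\int\langle|\nabla_\pp f|^2\rangle\le C(1+\|\vv\|^2)\int\langle f^2\rangle .
\end{equation}
Testing with the negative part of $f$ gives $f\ge0$. The function $\langle f\rangle$ solves an advection diffusion equation with datum $1$, so $\langle f\rangle=1$.

From $f$ we compute a new $q=\langle f\ba\rangle$, and a new $\vv$ from the projected equation \eqref{K2}. This map is continuous and compact on $C([0,\tau];X_N)\times L^2_tL^2$, by uniqueness for the linear problem and the Aubin--Lions theorem. It preserves a bounded closed convex set if $\tau$ is small, depending on $N$ and on the $L^2$ norms of the data. Schauder's theorem gives a local solution.

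\emph{Step 2. The energy.} Test with $\log(f+\eta)$ and let $\eta\downarrow0$. Then test with $U$. The two terms containing $\delta^{-1}\nabla_\mm U$ cancel by \eqref{id2}. The artificial diffusion dissipates the entropy, and contributes $O(1/N)$ when tested with the smooth function $U$. Therefore
\[
\frac{\ud}{\ud t}\Big(E_\ve-\frac12\|\vv\|^2\Big)\le-(\FF,\tilde\vv)-\gamma\int\langle f(\ww-\uu)\cdot\ww\rangle+\frac CN .
\]
Adding the energy identity of the fluid gives \eqref{Ken} with an error $Ct/N$. Together with \eqref{L2f}, this continues the solution to $[0,T]$, with bounds independent of $N$.

\emph{Step 3. The limit.} Along a subsequence, $f_N$ and $\nabla_\pp f_N$ converge weakly in $\mathbb L^2$, and $f_N(t)$ converges weakly for each $t$. The Aubin--Lions theorem gives $\vv_N\to\vv$ in $L^2_tL^2$. Hence $\tilde\vv_N$ and $U_N$ converge strongly in $L^2_tC^j$ for every $j$. Every nonlinear term thus contains a strongly convergent factor, and the equations pass to the limit.

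The interaction energy converges. The entropy is convex in $f$, and the friction dissipation is convex in $(f,\ \delta^{-1}\nabla_\pp f-\uu f)$. So \eqref{Ken} follows by lower semicontinuity.
\end{proof}

\subsection{Regular solutions of the limit system}

\begin{proposition}\label{prop:exEL}
Let $J>0$. For $\vv_0,\bom_0\in H^4$ with $\nabla\cdot\vv_0=0$ and $\nn_0\in H^5(\BT;\BS)$, the system \eqref{EL1}--\eqref{EL3} has a unique regular solution on some interval $[0,T]$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:rel}. For existence, take $\vv$ and $\bom$ to be trigonometric polynomials of degree at most $N$, and impose \eqref{ELweak} for test functions of the same kind. Solve $\dot\nn=\bom\times\nn$ exactly along the flow of $\vv$, from smooth unit fields converging to $\nn_0$ in $H^5$. Then $q=q_*(\nn)$ stays in $\CN$, and
\[
(\BI\bom)^{\textstyle\cdot}=\BI\dot\bom+\bom\times\BI\bom .
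\]
Since $\BI$ is positive definite, a contraction argument solves this problem locally. Put
\[
Y=\sum_{|\beta|\le4}\Big(\|\partial^\beta\vv\|^2+J(\partial^\beta\bom,\BI\partial^\beta\bom)+\fa(\partial^\beta q)\Big).
\]
It controls $\|\vv\|_{H^4}$, $\|\bom\|_{H^4}$ and $\|q\|_{H^5}$. Below, $O(1)$ denotes a quantity bounded by an increasing function of $Y$, independently of $N$.

Testing with $\bphi=0$ and $\bpsi=\partial^{2\beta}\partial_t\bom$, for $|\beta|=0,1,2,3$ in turn, gives $\|\partial_t\bom\|_{H^3}=O(1)$.

For $\beta=0$ we have the energy identity. For $1\le|\beta|\le4$, test with $(-1)^{|\beta|}\partial^{2\beta}(\vv,\bom)$. The commutators of $\partial^\beta$ with $\BI$, $\CB_\nn$ and $\vv\cdot\nabla$ are $O(1)$ in $L^2$. Those with $\CB_\nn$ are absorbed by means of \eqref{Bcoer}. The right hand side of \eqref{ELweak} becomes
\[
\big(\ML\partial^\beta q,\ \partial^\beta\vv\cdot\nabla q-\partial^\beta\bom\star q\big)+O(1),
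\]
because the other terms contain at most five derivatives of $q$. On the other hand, \eqref{kin} gives
\[
\partial_t\partial^\beta q=-\big(\partial^\beta\vv\cdot\nabla q-\partial^\beta\bom\star q\big)-\CG\partial^\beta q+R_\beta,\qquad\|R_\beta\|_{H^1}=O(1).
\]
By \eqref{tb}, $(\ML\partial^\beta q,\CG\partial^\beta q)=\ft(\vv,\bom;\partial^\beta q)=O(1)$. The two top order terms therefore cancel when we add $\frac12\frac{\ud}{\ud t}\fa(\partial^\beta q)$.

Thus $Y'\le O(1)$, and $Y$ is bounded on an interval independent of $N$. The Aubin--Lions theorem gives a regular solution in the limit.
\end{proof}

\end{document}
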